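\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\K}{\mc K}
\newcommand{\hK}{\widehat{\mc K}}
\newcommand{\bF}{\overline{\mc F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title{Dispersion and the integrability of bi-Hamiltonian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every dispersive bi-Hamiltonian system of evolution equations, whose pencil consists of non-degenerate operators, is integrable. For such systems this removes the orthogonality condition from the integrability theorem of Barakat, De Sole and Kac, and it gives the linear independence of the integrals of motion, which that theorem does not provide. A relative form of the result needs only one non-degenerate operator in the pencil. We also show that dispersion cannot be dropped. We construct a bi-Hamiltonian system in eight unknowns, with a pencil of non-degenerate operators, which has at most three independent local integrals of motion.
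\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

A \emph{bi-Hamiltonian equation} for finitely many functions $u=(u_1,\dots,u_\ell)$ of $x$ and $t$ has the form
\begin{equation}\label{eq}
\frac{du}{dt}=P,\qquad P=H\,\delta h_0=K\,\delta h_1 .
\end{equation}
Here $\delta$ is the variational derivative, and $H,K$ are matrix differential operators all of whose linear combinations are Hamiltonian. The densities $h_0,h_1$ and the coefficients of $H,K$ lie in an algebra of differential functions $\mc V$ in the sense of \cite{BDSK}. We take $\mc V$ to be a field with algebraically closed constants. We always assume that $K$ is \emph{non-degenerate}, that is, invertible as a matrix pseudodifferential operator. As in \cite{BDSK}, $X_P$ denotes the evolutionary vector field with characteristic $P$, and $D_P$ the Fr\'echet derivative.

Equation \eqref{eq} is \emph{integrable} if, over some extension of $\mc V$, it has integrals of motion in involution whose Hamiltonian vector fields span an infinite-dimensional space. Extensions are integral domains. They may have new constants, and dimensions are counted over the constants of the extension.

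Since the work of Magri \cite{M}, one looks for these integrals by the Lenard recursion $K\delta h_{n+1}=H\delta h_n$. In \cite{O} the solvability of the recursion is a hypothesis. Barakat, De Sole and Kac \cite[Corollary 2.12]{BDSK} proved it under the orthogonality condition
\begin{equation}\label{orth}
\{\delta h_0,\delta h_1\}^\perp\subset\operatorname{Im}K ,
\end{equation}
and checked the linear independence of the $\tint h_n$ separately in each example. Later results treat quasiconstant $K$ \cite{DSK1}, non-local pairs satisfying orthogonality conditions \cite{DSK2}, strongly skew-adjoint $K$ \cite{DSKT1,DSKT2}, operators of Adler type \cite{DSKV}, and scalar weakly non-local recursion operators compatible with a parity \cite{C}. All of them assume some extra structure.

The natural question is whether \eqref{eq} is integrable by itself. The case $H=K$ shows that one has to take care of the degenerate members of the pencil $H-cK$. So we ask: \emph{if $H-cK$ is non-degenerate for every constant $c$, is \eqref{eq} integrable?} We show that the answer is positive for dispersive equations, and negative in general.

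\begin{definition}\label{disp}
Let $P_n=X_P^n(u)$ be the $n$-th time derivative of $u$. For a polynomial $\varphi$ with constant coefficients, put
$$
\rho(\varphi)=\limsup_{n\to\infty}\tfrac1n\ord\big(D_{P_n}\circ\varphi(HK^{-1})\big).
$$
Equation \eqref{eq} is \emph{dispersive} if $\rho(1)>1$. It is \emph{dispersive relative to $(H,K)$} if $\rho(\varphi)>1$ for all $\varphi\neq0$.
\end{definition}

Thus $\rho(1)$ is the rate of growth of the differential order of $P_n$. If all $H-cK$ are non-degenerate, then $\varphi(HK^{-1})$ is invertible and the two notions coincide.

An equation of order at least $2$ is dispersive as soon as the leading matrix coefficient of $D_P$ is not nilpotent. So is any equation whose dispersion relation at a constant solution has one branch of superlinear growth. For example, for $c\ne0$ the CNW system and the CNW system of HD type from \cite{BDSK} are both dispersive, although their leading coefficients are singular.

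\begin{theorem}\label{main}
If equation \eqref{eq} is dispersive relative to $(H,K)$, then, over an extension of $\mc V$, it has infinitely many integrals of motion which are in involution for both $H$ and $K$ and have linearly independent variational derivatives. Hence it is integrable. In particular, every dispersive equation \eqref{eq} with all $H-cK$ non-degenerate is integrable.
\end{theorem}

\begin{theorem}\label{counter}
There is an equation \eqref{eq} with $\ell=8$ such that all non-zero linear combinations of $H$ and $K$ are non-degenerate and, over any extension of $\mc V$, the variational derivatives of its integrals of motion span a space of dimension at most $3$.
\end{theorem}

The integrals in Theorem \ref{main} need not continue the sequence $h_0,h_1$. For $H=\partial^5+\partial$, $K=\partial^3$, $\delta h_0=u''$, $\delta h_1=u^{(4)}+u$, the theorem applies, but $h_2$ does not exist, since $u'$ is never a third derivative. Theorem \ref{main} follows from a criterion, Theorem \ref{crit}, which does not require dispersion. For non-dispersive equations outside this criterion, condition \eqref{orth} retains its use.

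We construct the integrals from the formal WKB solutions of $(H-zK)\psi=0$. The model is the diagonalization method of Drinfeld and Sokolov \cite{DS}, with the loop algebra replaced by a Lie algebroid built from the pencil. The gradings of this algebroid that we use are a version of Chevalley's replicas.

The paper is organized as follows. Section \ref{s1} introduces the algebroid. Section \ref{s2} deals with its cocycles, and with the singularities in $z$ whose position depends on $u$. The criterion is proved in Section \ref{s3}, Theorem \ref{main} in Section \ref{s4}, and Theorem \ref{counter} in Section \ref{s5}, which is independent of the others. In Sections \ref{s1}--\ref{s4} we use only that $X_P$ preserves $H$ and $K$.

\section{The Lie algebroid of a bi-Hamiltonian equation.}\label{s1}

\subsection{Fields of coefficients.}
We write $d$ for the differential of the basic de Rham complex $\tilde\Omega$ of \cite[Section 3]{BDSK}. We identify $1$-forms with rows of differential operators, so that $df=D_f$.

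\begin{lemma}\label{closed}
The field $\mc V$ is contained in a normal, algebraically closed field of differential functions $\K$ with the following property. Let $\Theta\subset\tilde\Omega^1$ be a finite-dimensional $\K$-subspace with $d\Theta\subset\Theta\wedge\tilde\Omega^1$. Then $\Theta$ is spanned by exact forms, and every $\gamma\in\tilde\Omega^1$ with $d\gamma\in\Theta\wedge\tilde\Omega^1$ lies in $d\K+\Theta$.
\end{lemma}
\begin{proof}
The Taylor expansion $u_i^{(n)}\mapsto u_i^{(n)}+y_{i,n}$ embeds $\mc V$ in $\bigcup_N\mc V[[y_{i,n}\mid n\le N]]$. With the derivations $\partial/\partial y_{i,n}$ this is a normal algebra of differential functions, in which the non-zero elements of $\mc V$ are units. For $\Theta,\gamma$ defined over $\mc V$, the formal Frobenius theorem and the Poincar\'e lemma with parameters give the required functions there. Pass to the algebraic closure of the field of fractions, iterate, and take the union.
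\end{proof}

Let $\mc C$ be the field of constants of $\K$. By \cite[Theorem 3.2]{BDSK}, we have $\Ker\delta=\mc C\oplus\partial\K$, and $F\in\K^\ell$ is a variational derivative if and only if $S_F:=D_F-D_F^*$ vanishes.

Let $z$ be a new constant, $\Pi=H-zK$, and let $\bF$ be the algebraic closure of $\K(z)$. For $f\in\K$, let $\hK_f$ be the field of Puiseux series in $z-f$ over $\K$. It is algebraically closed, and $\bF$ embeds in it. We put $\hK=\hK_0$ and fix an embedding $\bF\subset\hK$.

Below, $\mc U$ is one of the fields $\bF,\hK_f$. A \emph{vector field} is a sum $\sum Y_{i,n}\,\partial/\partial u_i^{(n)}$ with $Y_{i,n}\in\mc U$. For $\mc U=\hK_f$ we require the $Y_{i,n}$ to have bounded pole orders and bounded ramification, so that vector fields act on $\mc U$.

\subsection{Jets.}
The Lie derivatives along $X_Y$ are
$$
L_YF=X_Y(F)+D_Y^*F=S_FY+\delta\tint Y\cdot F,\qquad L_Y\Pi=X_Y(\Pi)-D_Y\Pi-\Pi D_Y^* .
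$$
The graph of $\Pi$ is a Dirac structure (\cite{D}, \cite[Section 4]{BDSK}). Hence
\begin{equation}\label{koszul}
[F,G]=L_{\Pi F}G-S_F\Pi G=X_{\Pi F}(G)-X_{\Pi G}(F)+\beta(F,G)
\end{equation}
is a Lie bracket, where $\beta$ is a bidifferential operator over $\K[z]$. Moreover $\Pi[F,G]=[\Pi F,\Pi G]$, or equivalently
\begin{equation}\label{LPi}
L_{\Pi F}\Pi=-\Pi S_F\Pi .
\end{equation}

A \emph{jet} is a sequence $a=(a_n)_{n\ge0}$ in $\mc U^\ell$, for example $jF=(\partial^nF)_{n\geq0}$. A differential operator $E$ acts on jets: $(Ea)_n$ is obtained from $\partial^nEF$ by substituting $a_i$ for $\partial^iF$. Bidifferential operators act in the same way. Let $\mb A$ be the space of jets $a$ for which $\pi(a)=\sum_n(\Pi a)_n\cdot\partial/\partial u^{(n)}$ is a vector field. Put
$$
[a,b]=\pi(a)(b)-\pi(b)(a)+\beta(a,b),\quad (\nabla a)_n=\partial a_n-a_{n+1},\quad L_Ya=X_Y(a)+D_Y^*a .
$$
Then $\mb A$ is a Lie algebroid with anchor $\pi$. The operator $\nabla$ is a derivation of $\mb A$, and so is $L_Y$ if $L_Y\Pi=0$. Indeed, the identities to be checked hold on the jets $jF$, $F\in\K^\ell$. Each component of their defect is a multilinear function of finitely many components of the arguments, and such a function vanishes if it vanishes on all $jF$.

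Form the semidirect sum
$$
\mf L=\mb A\oplus\mc Ue_x\oplus\mc Ue_t,\qquad [e_x,a]=\nabla a,\quad[e_t,a]=L_Pa,\quad[e_x,e_t]=0,
$$
with $\pi(e_x)=\partial$ and $\pi(e_t)=X_P$. Let $\mf m=\Ker\pi$ and $M=\mf m\cap\mb A$.

Since $K$ is non-degenerate, so is $\Pi$. Therefore $\pi$ maps $\mb A$ onto the vector fields, and $M$ is dual to the finite-dimensional space $\mc U[\partial]^\ell/\mc U[\partial]^\ell\,\Pi$. Thus $\mf m$ is a finite-dimensional Lie algebra over $\mc U$, defined over $\K(z)$, and $[\mf m,\mf m]\subset M$. Note also that $\Pi$ is invertible over the skew field of Laurent series in $z$ with coefficients in $\K((\partial^{-1}))$. So it can be cancelled from identities between series of differential operators.

\subsection{The invariant form.}
Define a symmetric bidifferential operator $B$, and so a bilinear form on jets, by
\begin{equation}\label{B}
\partial B(F,G)=F\cdot\Pi G+G\cdot\Pi F .
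\end{equation}

\begin{lemma}\label{form}
\begin{enumerate}
\item[(a)] Let $Y\in\bF^\ell$, and let $E$ be a differential operator with $L_Y\Pi=-\Pi E$. Then $L_Y$ and $E$ preserve $M$, and for $a,b\in M$
$$
X_Y\big(B(a,b)\big)=B(L_Ya,b)+B(a,L_Yb)-B(a,Eb).
$$
\item[(b)] The form $B$ on $M$ is invariant under $\ad\mf L$ and non-degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $L_Y\Pi$ is skew-adjoint, $\Pi E=E^*\Pi$. This gives the first claim of (a). Apply $X_Y$ to \eqref{B}, and substitute
$$
X_Y(F)=L_YF-D_Y^*F,\qquad X_Y(\Pi G)=\Pi L_YG+D_Y\Pi G-\Pi EG,
$$
together with the same formulas with $F,G$ exchanged. Use $\Pi EF=E^*\Pi F$, integrate by parts and cancel $\partial$. This gives the formula in (a), up to bidifferential expressions in $(F,\Pi G)$ and in $(\Pi F,G)$. These vanish on $M$.

For $Y=u'$ and $Y=P$, with $E=0$, part (a) gives invariance under $e_x$ and $e_t$. For $Y=\Pi G$ we take $E=S_G\Pi$, which vanishes on $M$. This gives invariance under $\ad jG=L_Y-E$, and hence under $\ad\mb A$.

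In particular the radical of $B$ on $M$ is $\nabla$-stable. If it is not zero, then over a differential field extension it contains a jet $j\psi\neq0$. The operator $B(\psi,\cdot)$ vanishes on $M$, so it has the form $C\circ\Pi$. By \eqref{B}, $\psi^T=\partial\circ C$. The left side has order zero, so $\psi=0$, a contradiction.
\end{proof}

\subsection{Gradings.}
For $\eta\in\mf m$, the map $\ad\eta:\mf L\to\mf m$ is $\mc U$-linear. So we have a decomposition $\mf L=\mf L^0\oplus\bigoplus_{\alpha\ne0}\mf m^\alpha$ into generalized eigenspaces. Each of them is stable under $\mf m^0=\mf m\cap\mf L^0$. For a $\mb Q$-linear map $\phi:\mc U\to\mb Q$, let $\chi_{\eta,\phi}$ act as $0$ on $\mf L^0$ and as $\phi(\alpha)$ on $\mf m^\alpha$. It is a polynomial in $\ad\eta$, with image in $[\mf m,\mf m]$. By Lemma \ref{form}(b), it is skew-symmetric on $M$.

\begin{lemma}\label{der}
The map $\chi=\chi_{\eta,\phi}$ is a derivation of $\mf L$. Let $D$ be any derivation of the algebroid $\mf L$, and define $n\in\bigoplus_{\alpha\neq0}\mf m^\alpha$ by $D\eta-[\eta,n]\in\mf m^0$. Then $[D,\chi]=\ad\chi(n)$.
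\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eig}
(\ad\eta-\alpha)Dv=D(\ad\eta-\alpha)v-[D\eta,v]+D(\alpha)v .
\end{equation}
If $D\eta\in\mf m^0$, it follows by induction on the nilpotency index of $v$ that $D$ preserves every summand. Taking $D\in\ad\mf L^0$ we get the first claim. In general $D+\ad n$ sends $\eta$ into $\mf m^0$, so it commutes with $\chi$.
\end{proof}

Let $W_1,\dots,W_r$ be the composition factors of the $\mf L$-module $\mf m$ over $\bF$. Put $\lambda_i(\eta)=\tr(\ad\eta|_{W_i})/\dim W_i$.

An element $\eta$ of the radical $\mf r$ of $\mf m$ has the single eigenvalue $\lambda_i(\eta)$ on $W_i$. Indeed, $[\mf m,\mf r]$ is $\mf L$-stable and acts nilpotently, so it kills $W_i$. Then \eqref{eig} shows that the generalized eigenspaces of $\eta$ in $W_i$ are submodules. The same argument applies to any subalgebroid of $\mf L$ and the kernel of its anchor.

We call $\eta\in\mf m$ \emph{generic} if every $\mb Q$-linear relation among the $\lambda_i(\eta)$ holds among the $\lambda_i$. A vector space of finite dimension over an uncountable field is not a countable union of proper subspaces. We use this fact without comment when choosing such elements.

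\begin{proposition}\label{conj}
If $\phi(\lambda_i(\eta))=\phi'(\lambda_i(\eta'))$ for all $i$, then $\chi_{\eta',\phi'}=\chi_{\eta,\phi}+\ad m$ for some $m\in M$.
\end{proposition}
\begin{proof}
We use two facts on finite-dimensional Lie algebras over $\mc U$. Cartan subalgebras are conjugate by products of automorphisms $e^{\ad n}$ with $\ad n$ nilpotent \cite[Ch.~VII, \S3]{B}. Every Cartan subalgebra is the sum of its intersection with the radical and a Cartan subalgebra of a Levi factor \cite{Di}.

Let $\mf h$ be a Cartan subalgebra of $\mf m^0$. Choose $\tilde\eta\in\mf h$ in the radical of $\mf m^0$ with $\tilde\eta\equiv\eta$ modulo $[\mf m^0,\mf m^0]$. On an irreducible $\mf m^0$-subquotient of $\mf m^\alpha$, the element $\tilde\eta$ acts as a scalar and has the same trace as $\eta$. So this scalar is $\alpha$. Hence $\chi_{\tilde\eta,\phi}=\chi_{\eta,\phi}$. Also the normalizer of $\mf h$ in $\mf m$ lies in $\mf m^0$, so $\mf h$ is a Cartan subalgebra of $\mf m$. We may thus assume that $\eta$ and $\eta'$ lie in Cartan subalgebras of $\mf m$.

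The maps $e^{\ad n}$ are automorphisms of $\mf L$ preserving the $\lambda_i$, and
$$
e^{\ad n}\chi\, e^{-\ad n}=\chi-\ad\big(\chi n+\tfrac12[n,\chi n]+\cdots\big).
$$
So we may assume that $\eta,\eta'$ lie in the same Cartan subalgebra $\mf h$.

Write $\eta\equiv\sum c_\nu\alpha_\nu^\vee$ modulo $\mf r$, where the $\alpha_\nu^\vee\in\mf h$ are the simple coroots of the Levi factor. Each $\ad\alpha_\nu^\vee$ is diagonalizable on $\mf L$ with integer eigenvalues, because it belongs to an $\mf{sl}_2$-triple acting locally finitely. A weight $\mu$ of $\mf h$ in $W_i$ satisfies $\mu(\eta)=\sum c_\nu\mu(\alpha^\vee_\nu)+\lambda_i(\eta)$. Hence $\chi_{\eta,\phi}-\ad\sum\phi(c_\nu)\alpha_\nu^\vee$ acts on the $\mu$-weight space of $\mf L$ as $\phi(\lambda_i(\eta))$. The same operator is obtained from $(\eta',\phi')$.
\end{proof}

\section{Cocycles and moving points.}\label{s2}

\subsection{Series of finite rank.}
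By a \emph{hierarchy} we mean an infinite sequence of integrals of motion of \eqref{eq} in $\K/\partial\K$, in involution for $H$ and $K$, with linearly independent variational derivatives. Throughout this section we assume that
\begin{equation}\label{N}
\text{there is no hierarchy.}
\end{equation}
A Puiseux series in $z$ has \emph{finite rank} if its coefficients span a finite-dimensional space over $\mc C$. An element $\sum a_\nu c_\nu(z)\in\bF$ of finite rank, with $a_\nu\in\K$ independent over $\mc C$, lies in $\K\otimes_{\mc C}\overline{\mc C(z)}$. Indeed, inverting the Wronskian matrix of the $a_\nu$ shows that the $c_\nu$ are constants of $\bF$.

\begin{lemma}\label{lenard}
If $F\in\hK^\ell$ satisfies $\Pi F=0$, $S_F=0$ and $L_PF=0$, then $F$ has finite rank.
\end{lemma}
\begin{proof}
The coefficients of $F=\sum F_\nu z^\nu$ are variational derivatives, and $HF_\nu=KF_{\nu-1}$. They form finitely many Lenard sequences, each of which is in involution by \cite[Lemma 2.6]{BDSK}. Since $\delta\tint P\cdot F_\nu=0$, we have $\tint P\cdot F_\nu\in\mc C$. So in the span of each sequence the integrals of motion have codimension at most one. Now use \eqref{N}.
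\end{proof}

\subsection{Cocycles.}
A \emph{cocycle} is a linear form $\omega$ on $\mf L$, involving finitely many components of the jet, such that $\omega([a,b])=\pi(a)\omega(b)-\pi(b)\omega(a)$. We shall meet the following examples:
\begin{itemize}
\item the coefficients of $e_x$ and $e_t$, denoted by $dx$ and $dt$;
\item $\gamma\circ\pi$ for a closed $1$-form $\gamma$;
\item the trace of the matrix of $\ad a$ in a basis of a subquotient of $\mf m$.
\end{itemize}
We put $\omega_x=\omega(e_x)$, $\omega_t=\omega(e_t)$ and $\omega(G)=\omega(jG)$. Then
\begin{equation}\label{coc}
\partial\,\omega(G)=X_{\Pi G}(\omega_x),\qquad\partial\omega_t=X_P(\omega_x).
\end{equation}
In particular $\Pi\,\delta\omega_x=0$ and $L_P\delta\omega_x=0$.

For any function $g$, integration by parts gives a $1$-form $\gamma$ with
\begin{equation}\label{parts}
dg=(\delta g)^T+\partial\circ\gamma .
\end{equation}
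If $\delta g=0$, then $\gamma$ is closed, because $\partial$ is injective on $\tilde\Omega^2$. In this case $g-\gamma(\partial)$ is a constant, by Cartan's formula.

\begin{proposition}\label{char}
There is a finite extension $k$ of $\mc C(z)$ such that each $\lambda_i$ is the restriction to $\mf m$ of a cocycle $\omega^i$ with coefficients in $\mc A=\K\otimes_{\mc C}k$.
\end{proposition}
\begin{proof}
The normalized trace on $W_i$ is a cocycle $\omega$ over $\bF$ extending $\lambda_i$. By Lemma \ref{lenard}, $\delta\omega_x$ has finite rank. So $\delta\omega_x=\delta g$ with $g\in\K\otimes\overline{\mc C(z)}$. Let $\gamma$ be the closed form attached to $\omega_x-g$ by \eqref{parts}, and replace $\omega$ by $\omega-\gamma\circ\pi$. Now $\omega_x$ has finite rank. By \eqref{coc}, so do all the coefficients of $\omega$.
\end{proof}

\subsection{Moving points.}
Let $\mc F\subset\bF$ be the field of fractions of $\mc A$. The ring $\mc A$ is a localization of the coordinate ring of a smooth curve over $\K$, so it is a Dedekind domain. We call its maximal ideals \emph{moving points}. Each of them is the kernel of a $\K$-algebra map $\mc A\to\K$, $a\mapsto\bar a$. The element $f=\bar z$ is not constant, and the completion of $\mc A$ is $\K[[s]]$, where $s=z-f$ and $\partial s=-f'\neq0$.

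Fix a moving point. Let $k'\supset k$ be a copy of the field $\{c\in\K\mid dc\wedge df=0\}$, regarded as a field of constants. The map $a\mapsto\bar a$ extends to $\mc A'=\K\otimes_{\mc C}k'$. If $X$ is a vector field over $\K$ with $X(f)=0$, then $\overline{X(a)}=X(\bar a)$.

Let $\mf L_\K$ consist of the elements of $\mf L$ with components in $\K$. Let $\bar\pi$ be the anchor followed by the substitution $z=f$, and put
$$
\mf L_f=\{a\in\mf L_\K\mid\bar\pi(a)f=0\},\qquad\mf s=\Ker\bar\pi\subset\mf L_f .
$$
By the previous remark, the substitution $z=f$ makes $\mf L_f$ a Lie algebroid over $\K$. It also turns a cocycle $\omega$ over $\mc A'$ into a cocycle $\bar\omega$ of $\mf L_f$.

\begin{lemma}\label{first}
Let $\omega$ be a cocycle over $\mc A'$, and suppose that $\bar\omega=dI\circ\bar\pi$ on $\mf L_f$ for some $I\in\K$. Then $\omega=dy\circ\pi$ for some $y\in\mc A'$, and $d(I-\bar y)\wedge df=0$.
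\end{lemma}
\begin{proof}
There is $\kappa\in\K$ such that $\bar\omega=\Xi\circ\bar\pi$ on $\mf L_\K$, where $\Xi=dI+\kappa\,df$. Choose a $\mc C$-linear map $J:k'\to\K$ with $dJ(c)=\bar c\,df$, and extend it $\K$-linearly to $\mc A'$. Then $X(Ja)=J(Xa)+\bar aX(f)$ for all vector fields $X$ over $\K$. For $g\in\mc C[z]$ put
$$
h_g=\tint\big(J(g\omega_x)+g(f)If'\big).
$$
Since $\bar\omega_x=I'+\kappa f'$, for evolutionary $X$ we get
\begin{equation}\label{var}
X(h_g)=\tint\big(J(g\,X\omega_x)+g(f)f'\,\Xi(X)\big).
\end{equation}
Also $\tint J(\partial a)=-\tint\bar af'$. Together with \eqref{coc} this gives, for $G\in\K^\ell$,
\begin{gather*}
X_P(h_g)=\tint g(f)f'\big(\Xi(X_P)-\bar\omega_t\big)=0,\\
X_{HG}(h_g)-X_{KG}(h_{zg})=\tint g(f)f'\big(\Xi(\bar\pi(jG))-\bar\omega(jG)\big)=0 .
\end{gather*}
So the $h_{z^n}$ form a Lenard sequence of integrals of motion. By \eqref{N}, the map $g\mapsto\delta h_g$ has finite rank.

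Write $\omega_x=\sum a_\nu\otimes c_\nu$ with $c_\nu\in k'$ independent over $\mc C$. Consider the maps $\varepsilon_n(g)=g^{(n)}(f)$ and $\Gamma_\nu(g)=J(gc_\nu)$ from $\mc C[z]$ to $\K$. They satisfy $\partial\varepsilon_n=f'\varepsilon_{n+1}$ and $\partial\Gamma_\nu=f'\bar c_\nu\varepsilon_0$. We claim that they are $\K$-linearly independent modulo maps of finite rank.

For the $\varepsilon_n$ this holds because the successive derivatives of a non-trivial combination are independent over $\K$, while those of a map of finite rank are not. Next, the vectors $(w_\nu)$ occurring in relations $\sum w_\nu\Gamma_\nu+\sum v_n\varepsilon_n\equiv0$ form a $\partial$-stable subspace, which is therefore spanned by constant vectors. For constant $w$, applying $\partial$ gives $v_n=0$ and $\sum w_\nu\bar c_\nu=0$. So $w=0$, and the claim follows.

By \eqref{var}, $\delta h_g$ is $\sum\Gamma_\nu(g)\delta a_\nu$ plus a combination of the $\varepsilon_n(g)$. Hence $\delta a_\nu=0$, that is, $\omega_x\in k'+\partial y$ for some $y\in\mc A'$. Replace $(\omega,I)$ by $(\omega-dy\circ\pi,I-\bar y)$. Then $\omega_x,\omega_t\in k'$ and $\omega(G)=0$, by \eqref{coc}. Now $\delta h_g=\Xi^*(g(f)f')$, and the claim gives $\Xi=0$. Thus $dI\wedge df=0$ and $\bar\omega=0$, whence $\omega=0$.
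\end{proof}

\begin{proposition}\label{moving}
At every moving point:
\begin{enumerate}
\item[(a)] if $G\in\K((s))^\ell$ and $\Pi G$ has no pole, then $G$ has no pole;
\item[(b)] there is a generic $\eta\in\mf m$, defined over $\K((s))$, with $[e_x,\eta]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The annihilator of $\bar\pi(\mb A\cap\mf L_\K)$ is $\Theta_0=\{\gamma\in\K[\partial]^\ell\mid\gamma H=f\gamma K\}$. Suppose that $\sum_{i\le n}\partial^i\gamma_i=0$ with $\gamma_i\in\Theta_0$. Applying $\gamma\mapsto\gamma HK^{-1}-f\gamma$ to this relation $n$ times, we get $n!\,f'^n\gamma_n=0$. So $\K[\partial]\otimes\Theta_0$ embeds in $\K[\partial]^\ell$, and $\dim_\K\Theta_0\le\ell$.

Therefore the annihilator $\Theta$ of $\bar\pi(\mf L_f)$ is finite-dimensional. The map $\bar\pi$ is the transpose of a linear map on $\tilde\Omega^1$, so $\bar\pi(\mf L_f)=\Theta^\perp$. This space is closed under commutators, hence $\Theta$ is spanned by exact forms, by Lemma \ref{closed}. Lemma \ref{first} with $\omega=0$ now gives $\Theta=\K\,df$. In particular $\bar\pi$ is surjective on $\mf L_\K$.

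Let $\omega$ be a cocycle over $\mc A'$ with $\bar\omega(\mf s)=0$. Then $\bar\omega=\gamma\circ\bar\pi$ for a $1$-form $\gamma$, and the cocycle identity on $\mf L_f$ gives $d\gamma\in df\wedge\tilde\Omega^1$. By Lemmas \ref{closed} and \ref{first},
\begin{equation}\label{exact}
\bar\omega(\mf s)=0\quad\text{implies}\quad\omega=dy\circ\pi\ \text{ for some }y\in\mc A'.
\end{equation}

No non-zero $k'$-combination of $dx,dt$ has the form $dy\circ\pi$. So $dx\neq0$ on $\mf s$. If $dt=c\,dx$ on $\mf s$ with $c\in\K$, the cocycle identity shows that $\bar\pi(\mf L_f)$ kills $c$. Then $dc\wedge df=0$, contradicting \eqref{exact}. Hence $dx,dt$ are independent on $\mf s$. For $\gamma\in\Theta_0$, the form $\gamma\circ\bar\pi$ is a $\K$-combination of $dx,dt$ vanishing on $\mf s$. So it is zero, and $\gamma=0$. Thus $\Theta_0=0$.

The $\K[\partial]$-module $\K((s))/\K[[s]]$ is free on $s^{-1}$, and $zs^{-1}\equiv fs^{-1}$. Write $G\equiv\gamma^*(s^{-1})$ with $\gamma\in\K[\partial]^\ell$. Then $\Pi G\equiv(H\gamma^*-K\gamma^*f)(s^{-1})$, which vanishes only if $\gamma\in\Theta_0$. This proves (a).

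By \eqref{exact} there is $\eta_0\in\mf s$ such that $\bar\omega(\eta_0)\ne0$ for every rational combination $\omega$ of the $\omega^i$ which is non-zero on $\mf m$. Since $\partial s\neq0$, the equation $[e_x,\eta]=0$ can be solved recursively in powers of $s$, with $\eta=\eta_0$ at $s=0$. The vector field $\pi(\eta)$ is evolutionary, and all its components vanish at $s=0$. So it is zero. This proves (b).
\end{proof}

\section{Construction of the integrals of motion.}\label{s3}

\subsection{Exponents.}
We need the formal decomposition theorem of Turrittin \cite{T,W}, whose proof by splitting and shearing is algebraic. Call an element of $\hK$ \emph{polar} if it contains only negative powers of $z$.

\begin{quote}\itshape
Let a derivation of $\K$ act coefficientwise on $\hK$, and let $D$ be a connection over it on a finite-dimensional $\hK$-space $N$. Then $N=\bigoplus N_p$, where $p$ is polar, $N_p$ is $D$-stable, and the matrix of $D-p$ has no poles in some basis of $N_p$.
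\end{quote}
If $p\neq0$, then $D$ is bijective on $N_p$. In such a basis it raises the pole order of every non-zero vector by the pole order of $p$.

In this section $\mc U=\hK$. Let $\mf L_b\subset\mf L$ be the subalgebroid of elements whose components have bounded pole orders and bounded ramification. It contains $e_x$, $e_t$ and all $jG$. Put $\mf m_b=\mf m\cap\mf L_b$.

Let $e$ be $e_x$ or $e_t$, and decompose $M$ with respect to $\ad e$. The summands are $\mf L_b$-stable. Indeed, for $a\in\mf L_b$ the elements $(\ad e)^na$ have uniformly bounded poles. So the component of $\ad a$ in $\operatorname{Hom}(M_p,M_{p'})$, $p\neq p'$, has a bounded orbit under the induced connection, and must vanish. Intersecting the decompositions for $e_x$ and $e_t$, we get $M=\bigoplus M_{p,q}$.

\begin{definition}
The pairs $(p,q)$ with $M_{p,q}\neq0$ are the \emph{exponents} of \eqref{eq} at $z=0$. An exponent is \emph{exact} if $p=\partial y$ and $q=X_P(y)$ for a polar $y$.
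\end{definition}

In other words, $p\,dx+q\,dt$ is the differential of a WKB phase of the system $\Pi\psi=0$, $\psi_t=-D_P^*\psi$. The other members of the pencil are reached by changing its basis $H,K$. This does not change the notion of a hierarchy.

\begin{theorem}\label{crit}
If some exponent is not exact, then \eqref{eq} has a hierarchy.
\end{theorem}

The functions $p$ depend only on $(H,K)$. So, if one of them is not a total derivative, every equation \eqref{eq} for this pair is integrable, whatever its order.

\begin{lemma}\label{hat}
If some exponent is not exact, there are $\eta\in\mf m_b$ and $\phi$ such that $\hat\chi=\chi_{\eta,\phi}$ vanishes on $\mf L_b$ but not on $M$.
\end{lemma}
\begin{proof}
Let $N=M_{p,q}$ belong to such an exponent, and let $W$ run over the composition factors of the $\mf L_b$-module $\mf m_b$. Let $\omega^N,\omega^W$ be the normalized traces. They satisfy the cocycle identity on $\mf L_b$, and each of their Puiseux coefficients involves finitely many components of the jet.

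A change of basis adds logarithmic derivatives to the traces of $e_x$ and $e_t$, and these have no poles. So the polar parts of $\omega^N_x,\omega^N_t$ are $p,q$. The functions $\omega_x^W,\omega^W_t$ have no poles, since $\ad e_x$ and $\ad e_t$ have bounded orbits in $\mf m_b$.

We claim that no combination $\omega=\omega^N-\sum n_W\omega^W$, $n_W\in\mb Q$, vanishes on $\mf m_b$. Suppose it does. The formula $a_n=\sum_i(-1)^i\binom ni\partial^{n-i}(\nabla^ia)_0$ shows that $M_0=\bigoplus_{q'}M_{0,q'}$ lies in $\mf m_b$.

Put $\psi=\delta\omega_x$, and let $\gamma$ be attached to $\omega_x$ by \eqref{parts}. By \eqref{coc} and \eqref{B}, we have $\Pi\psi=0$ and $\omega=B(j\psi,\cdot)+\gamma\circ\pi$ on $\mb A\cap\mf L_b$. Hence the form $l=B(j\psi,\cdot)$ vanishes on $M_0$. On the other summands $l(v)=\partial^nl(\nabla^{-n}v)\to0$, so $l$ vanishes there as well. By Lemma \ref{form}(b), $\psi=0$. Thus $\gamma=dy$ with $y\in\hK$.

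For $e=e_x$ or $e_t$, choose $a\in\mb A$ with $\pi(a)=\pi(e)$. Then $\nabla a\in M$, and after subtracting an element of $M$ from $a$ we have $\nabla a\in M_0$. It follows that $a\in\mf L_b$ and $e-a\in\mf m_b$. So $\omega(e)=\omega(a)=\pi(e)(y)$. Taking polar parts, we find that $(p,q)$ is exact. This proves the claim.

A non-zero character of $\mf m_b$ is non-zero on its radical. So there is $\eta$ in the radical of $\mf m_b$ with $\omega^N(\eta)\notin\sum\mb Q\,\omega^W(\eta)$. Choose $\phi$ which kills all $\omega^W(\eta)$ but not $\omega^N(\eta)$. The map $\ad\eta$ sends $\mf L_b$ into $\mf m_b$, where its eigenvalues are the $\omega^W(\eta)$. Hence $\hat\chi(\mf L_b)=0$, while $\hat\chi$ has non-zero trace on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}.}
Assume \eqref{N}, so that Section \ref{s2} applies. Let $\hat\chi=\chi_{\eta,\phi}$ be as in Lemma \ref{hat}.

\smallskip\noindent\emph{Step 1: a series $F$ with $\Pi F\in\mc F^\ell$.}
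The $\lambda_i$ are defined over $\mc F$. Choose a generic $\eta'\in\mf m$ over $\mc F$, and a $\mb Q$-linear map $\phi':\mc F\to\mb Q$ with $\phi'(\lambda_i(\eta'))=\phi(\lambda_i(\eta))$. Extend $\phi'$ to $\bF$ by the normalized field trace, and arbitrarily to larger fields. By Galois invariance, $\chi=\chi_{\eta',\phi'}$ is a polynomial in $\ad\eta'$ with coefficients in $\mc F$. By Proposition \ref{conj},
\begin{equation}\label{m}
\chi=\hat\chi+\ad m,\qquad m\in M .
\end{equation}
Put $F=m_0\in\hK^\ell$ and $b=jF-m$. Applying \eqref{m} to $e_x$ gives $\nabla b=\chi(e_x)$, and $b_0=0$. These equations determine $b$ from $\chi$, and show that $b$ is defined over $\mc F$. Hence $Z:=\Pi F=(\Pi b)_0$ lies in $\mc F^\ell$, and $\pi(b)=X_Z$.

\smallskip\noindent\emph{Step 2: $S_F$ is a differential operator over $\mc F$.}
Put $E=S_F\Pi$. Since $\hat\chi(jG)=0$, formulas \eqref{koszul} and \eqref{m} give
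$$
j(EG)=(L_Z-\chi-\ad b)\,jG .
$$
So $E$ is a differential operator over $\mc F$, and $L_Z-E=\chi+\ad b$ on $\mb A$. The right side preserves $B$ on $M$, that is,
$$
X_Z\big(B(a,a')\big)=B((L_Z-E)a,a')+B(a,(L_Z-E)a').
$$
By \eqref{LPi}, Lemma \ref{form}(a) applies to $Z$ and $E$. Comparing the two formulas gives $B(Ea,a')=0$. So $E$ vanishes on $M$, and $E=S\Pi$ for a differential operator $S$ over $\mc F$. Cancelling $\Pi$, we get $S_F=S$.

\smallskip\noindent\emph{Step 3: removing the moving poles.}
Let $Z$ have a pole at a moving point, and take the element $\eta''$ given by Proposition \ref{moving}(b). It is generic, so Proposition \ref{conj} over $\hK_f$ gives $\chi=\chi_{\eta'',\phi''}+\ad m''$ for a suitable $\phi''$. Here $\chi_{\eta'',\phi''}(e_x)=0$. As in Step 1, we obtain $\Pi m''_0=Z$. Keeping the integer powers of $s$, we get a solution in $\K((s))^\ell$.

Since $\mc A$ is a Dedekind domain, some $G_0\in\mc F^\ell$ has the same polar parts as these finitely many solutions, and has no other moving poles. Put $\Phi=F-G_0$. Then $\Pi\Phi\in\mc A^\ell$.

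The operator $S_\Phi$ is defined over $\mc F$, and $\Pi S_\Phi\Pi$ over $\mc A$, by \eqref{LPi}. Proposition \ref{moving}(a), applied to $S_\Phi\Pi G$ for all $G\in\K^\ell$, shows that $S_\Phi\Pi$ is defined over $\mc A$. Taking adjoints and repeating the argument, we see that $S_\Phi$ is defined over $\mc A$. Thus $\Pi\Phi$ and $S_\Phi$ have finite rank.

\smallskip\noindent\emph{Step 4: $\Phi$ has infinite rank.}
Otherwise each component of $m=j\Phi+jG_0-b$ depends on finitely many $u_i^{(n)}$. Then each component of $\hat\chi(a)=\chi(a)-[m,a]$, $a\in\mb A$, is a linear function of finitely many components of $a$. It vanishes on all $jG$, hence on $M$. This contradicts Lemma \ref{hat}.

\smallskip\noindent\emph{Step 5: if $Y\in\K^\ell$, $L_Y\Pi=0$ and $[Y,P]=0$, then $\tint Y\cdot\Phi$ has finite rank.}
The map $L_Y$ extends to a derivation of $\mf L$ which kills $e_x,e_t$ and preserves $\mf m_b$. By Lemma \ref{der}, $[L_Y,\hat\chi]\in\ad\hat\chi(\mf m_b)=0$. The same lemma gives $[L_Y,\chi]=\ad n$, with $n\in M$ defined over $\mc F$. By \eqref{m}, the element $L_Ym-n\in M$ is central in $\mf L$.

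Since it commutes with $e_x$, it equals $jF_1$ with $\Pi F_1=0$. Since it commutes with $e_t$ and with all $jG$, we have $L_PF_1=0$ and $S_{F_1}=0$. By Lemma \ref{lenard}, $F_1$ has finite rank.

Now $L_Y\Phi=F_1+G_1$ with $G_1\in\mc F^\ell$, and $\Pi G_1=[Y,\Pi\Phi]\in\mc A^\ell$. By Proposition \ref{moving}(a), $G_1\in\mc A^\ell$. So $\delta\tint Y\cdot\Phi=L_Y\Phi-S_\Phi Y$ has finite rank. The kernel of $\delta$ on $\K/\partial\K$ is one-dimensional, and the claim follows.

\smallskip\noindent\emph{Step 6: the hierarchy.}
Let $\Lambda$ be the space of finite $\mc C$-linear combinations $\lambda$ of the maps ``coefficient of $z^\nu$'' such that
$$
\lambda(z^iS_\Phi)=0,\quad\lambda(z^i\Pi\Phi)=0\quad(i=0,\pm1),\qquad\lambda\big(\tint P\cdot\Phi\big)=0 .
$$
By Steps 3 and 5, these are finitely many linear conditions. For $\lambda\in\Lambda$ the elements $\lambda(z^i\Phi)$ are variational derivatives, and $\lambda(\Phi)=\delta g_\lambda$ for an integral of motion $\tint g_\lambda$. Moreover
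$$
H\lambda(\Phi)=K\lambda(z\Phi),\qquad K\lambda(\Phi)=H\lambda(z^{-1}\Phi).
$$
So both $H\delta g_\lambda$ and $K\delta g_\lambda$ preserve $\Pi$ and commute with $P$, and Step 5 applies to them.

Therefore, given $\lambda_1,\dots,\lambda_n\in\Lambda$, those $\lambda\in\Lambda$ for which $\tint g_\lambda$ is in involution with all $\tint g_{\lambda_i}$, for both brackets, form a subspace of finite codimension. By Step 4, it contains $\lambda_{n+1}$ with $\lambda_{n+1}(\Phi)$ outside the span of the $\lambda_i(\Phi)$. By induction we get a hierarchy, contradicting \eqref{N}. \qed

\section{Dispersive equations.}\label{s4}

\subsection{A trace formula.}
The use of the next lemma is modelled on the trace argument for the involutivity of characteristic varieties \cite{Ga}.

\begin{lemma}\label{trace}
Let $a,b$ be commuting matrices over $\K(\xi)$, with joint eigenvalues $(a_i,b_i)$. Put $\{a,b\}=a_\xi b'-a'b_\xi$. Then $\tr\{a,b\}=\sum\{a_i,b_i\}$.
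\end{lemma}
\begin{proof}
Let $a=gTg^{-1}$ and $b=gUg^{-1}$, with $T,U$ triangular over the algebraic closure. Put $w_1=g^{-1}g_\xi$ and $w_2=g^{-1}g'$. Up to signs, $\tr\{a,b\}-\tr\{T,U\}$ is the sum of the traces of $w_1[T,U]'$, $w_2[T,U]_\xi$ and $[w_1,w_2][T,U]$. All three vanish.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
We shall find a basis of the pencil for which some exponent is not exact.

Let $\mc E=\K((\partial^{-1}))$. On the left vector space of rows $\mc E^\ell$ we have the commuting operators
$$
Rv=vHK^{-1},\qquad Tv=X_P(v)+vD_P .
$$
The operator $T^n$ sends the rows of the identity matrix to those of $D_{P_n}$. For a suitable $\varphi\ne0$, the space $V=\varphi(R)\mc E^\ell$ is the Fitting complement of the generalized eigenspaces of $R$ with constant eigenvalues. Thus $R-c$ is invertible on $V$ for all $c\in\mc C$.

\smallskip\noindent\emph{Step 1: a norm.}
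Every $v\in V$ satisfies a relation $\sum a_iR^iv=0$ with $a_i\in\mc E$. For all but finitely many $c\in\mc C$, we have $\ord\sum a_ic^i=\max\ord a_i$. The relation then becomes a monic relation for $(R-c)^{-1}$, with coefficients of order at most $0$. So, after replacing $(H,K)$ by $(K,H-cK)$, we may assume that the powers of $R$ have bounded order.

Let $T^rv=\sum_{i\ge1}a_iT^{r-i}v$ be the minimal relation for $v$, and put $\rho_v=\max(0,\max_i\frac1i\ord a_i)$. Give the basis vector $T^iv$, $i<r$, the weight $i\rho_v$. Then $T$ raises the weighted order by at most $\rho_v$. If $\rho_v>0$, its symbol is a companion matrix which is not nilpotent.

Let $\rho$ be the maximum of the $\rho_v$ over a basis of $V$. It is a rational number, and it is the least non-negative one such that $\ord T^nv\le n\rho+O(1)$ for all $v\in V$. By hypothesis $\rho>1$. Put
$$
\|v\|=\sup_{i,n\geq0}\big(\ord(R^iT^nv)-n\rho\big).
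$$
This is a discretely valued additive norm, with $\|av\|=\ord a+\|v\|$. We have $\|Rv\|\le\|v\|$ and $\|Tv\|\le\|v\|+\rho$.

\smallskip\noindent\emph{Step 2: a constant eigenvalue.}
Choose an orthogonal basis of $V$, and let $A$ and $R$ be the matrices of the two operators. Weighted by the norms of the basis vectors, their orders are at most $\rho$ and $0$. Let $a,b$ be their symbols in these orders. The matrix $a$ is not nilpotent, by the minimality of $\rho$.

Since $[A,R]=X_P(R)$, the symbols commute. Let $(\alpha_i\xi^\rho,f_i)$ be their joint eigenvalues, with $\alpha_i,f_i\in\K$. For $n,r\ge1$, the order of $[A^n,R^r]$ is at most $(n-1)\rho<n\rho-1$. On the other hand, the term of order $n\rho-1$ in $\tr[A^n,R^r]$ is $\tr\{a^n,b^r\}$. By Lemma \ref{trace},
$$
\sum_i\alpha_i^nf_i^{r-1}f_i'=0\qquad(n,r\ge1).
$$
By interpolation, $f_i'=0$ whenever $\alpha_i\neq0$. Choose such an $i$, and replace $H$ by $H-f_iK$.

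Apply Fitting's lemma to $R$ on the quotients of the unit ball by the smaller balls. We get an orthogonal decomposition $V=V'\oplus V''$, where $R^n\to0$ on $V'$ and $R$ is an isometry of $V''$. Both summands are $T$-stable. The joint eigenvalue $(\alpha_i\xi^\rho,0)$ belongs to $V'$, so $T$ still has growth rate $\rho>1$ on $V'$.

\smallskip\noindent\emph{Step 3: comparison with the exponents.}
Let $z$ act on $V'$ as $R$. It is invertible and topologically nilpotent. So the $z$-adic and the $\partial^{-1}$-adic topologies agree on the unit ball, and $V'$ is a finite-dimensional space over $\K((z))$. On this space $\partial$ and $T$ are connections. Since $\partial^{-n}\to0$, the decomposition for $\partial$ has no summand with $p=0$. Hence a $\partial$-stable $\K((z))$-subspace is also $\partial^{-1}$-stable. Being closed, it is an $\mc E$-subspace.

The map $\zeta\mapsto\zeta K^{-1}$, followed by the projection to $V'$, induces a map
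$$
\K((z))[\partial]^\ell\big/\K((z))[\partial]^\ell\,\Pi\longrightarrow V' .
$$
It commutes with $\partial$, so it is surjective by the last remark. Its source is dual to $M$. Since $L_PK=0$, it carries the connection dual to $L_P$ into $T$. Thus $V'\otimes\hK$ is a sum of pieces of types $(-p,-q)$, where $(p,q)$ is an exponent and $p\neq0$.

If $(p,q)$ is exact, the pole order of $q$ is at most that of $p$, because $X_P$ kills constants. So, if all exponents were exact, $\partial^{-n}T^nv$ would be bounded for every $v\in V'$. This contradicts $\rho>1$.

By Theorem \ref{crit} there is a hierarchy. Its Hamiltonian vector fields span an infinite-dimensional space, because $\Ker K$ is finite-dimensional. \qed

\section{A bi-Hamiltonian equation which is not integrable.}\label{s5}

We start from a non-autonomous linear system with few symmetries, and make it autonomous by a hodograph transformation. That Hamiltonian structures survive changes of the independent variables goes back to Tsarev; see \cite{KKVV}. We verify directly what we need.

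\subsection{Darboux transforms of the heat equation.}
The function $\vartheta=\sum_{n\in\mb Z}e^{ny+n^2\tau}$ satisfies $\vartheta_\tau=\vartheta_{yy}$. Let $\mc B=\mb C(y,\tau,\vartheta,\vartheta_y,\dots)$. In any differential extension of $\mc B$, with $\mc T=\Ker\partial_y$,
\begin{equation}\label{indep}
\vartheta,\ \vartheta_y,\ \vartheta_{yy},\dots\quad\text{are linearly independent over }\mc T(y).
\end{equation}
Indeed, by the Wronskian criterion it suffices to consider relations which are polynomial in $y$ and meromorphic in $\tau$. Periodicity in $y$ separates the powers of $y$, and all Fourier coefficients of $\vartheta$ are non-zero.

Let $A_j$ be the monic operator of order $j$ in $\partial_y$ which kills $\vartheta,\dots,\partial_y^{j-1}\vartheta$. Let $U_j$ be twice the second $y$-derivative of the logarithm of the Wronskian of these functions, with $U_0=0$. The operators $L_j=\partial_\tau-\partial_y^2-U_j$ satisfy $L_jA_j=A_jL_0$ \cite{MS}. For a polynomial $\varphi(\xi)$ of degree at most $j-i$, put
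$$
\varphi_{ji}=A_j\,\varphi(\partial_y)\,A_i^{-1}.
$$
This is a differential operator, and $L_j\varphi_{ji}=\varphi_{ji}L_i$.

\begin{lemma}\label{hom}
Let $i\in\{1,3\}$ and $j\in\{0,2\}$. Let $S$ be a differential operator in $\partial_y$ over an extension of $\mc B$, such that $L_jS=SL_i$. If $(i,j)=(1,2)$, then $S=\varphi_{21}$, where $\varphi$ has constant coefficients and degree at most $1$. Otherwise $S=0$.
\end{lemma}
\begin{proof}
The operator $N=A_j^{-1}SA_i=\sum n_r\partial_y^r$ commutes with $L_0$, that is, $2\partial_yn_{r-1}=L_0(n_r)$. By descending induction, $n_r\in\mc T[y]$.

The differential operators $C$ for which $CN$ is differential form a left ideal containing $A_j$. This ideal is defined by linear equations over $\mc T(y)$, so its monic generator has coefficients in $\mc T(y)$. If the generator had positive order, then, as a right factor of $A_j$, it would kill a non-zero element of $\Ker A_j$. This contradicts \eqref{indep}.

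So $N$ is a differential operator, and it maps $\Ker A_i$ into $\Ker A_j$. By \eqref{indep}, $N=0$ unless $(i,j)=(1,2)$, and then $N=c_0+c_1\partial_y$ with $c_0,c_1\in\mc T$. These are constants, since $N$ commutes with $L_0$.
\end{proof}

Consider the linear system
\begin{equation}\label{lin}
L_iw_i=0\quad(i=1,3),\qquad L_j\sigma_j=0,\quad L_j^*m_j=0\quad(j=0,2),
\end{equation}
where the $\sigma_j$ are auxiliary odd variables. From now on $\partial_y,\partial_\tau$ are total derivatives. Let $\Delta$ be the scaling symmetry, with weight $1$ on $w,\sigma$ and weight $-1$ on $m$. The equations for $w,\sigma$ also have the following symmetries, which kill the unknowns not listed:
\begin{align*}
T_\varphi&:\ w_3\mapsto\varphi_{31}w_1,\quad\sigma_2\mapsto\varphi_{20}\sigma_0&&(\deg\varphi\le2),\\
Q_\varphi&:\ w_1\mapsto\varphi_{10}\sigma_0,\quad w_3\mapsto\varphi_{32}\sigma_2&&(\deg\varphi\le1),\\
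I_\varphi&:\ \sigma_2\mapsto\varphi_{21}w_1&&(\deg\varphi\le1).
\end{align*}
All of them commute with $\Delta$ and with the $T_\psi$. The supercommutators of the odd ones satisfy
\begin{equation}\label{rel}
[Q_\varphi,Q_\psi]=0,\qquad[Q_\varphi,I_\psi]=T_{\varphi\psi}.
\end{equation}

\subsection{The change of variables.}
Put $a=1_{31}w_1$ and $b=\xi_{31}w_1$. Define the functions $x,t$ by
\begin{equation}\label{hod}
w_3=xa+tb,\qquad w_{3,y}=xa_y+tb_y .
\end{equation}
Then $T_1$ translates $x$, $T_\xi$ translates $t$, and $\Delta$ fixes both. With $r=w_{3,yy}-xa_{yy}-tb_{yy}\ne0$, differentiation gives
$$
\begin{pmatrix}a&b\\a_y&b_y\end{pmatrix}\begin{pmatrix}x_y&x_\tau\\t_y&t_\tau\end{pmatrix}=\begin{pmatrix}0&r\\r&*\end{pmatrix}.
$$
So $x,t$ can be taken as independent variables. Let $\partial,\partial_t$ be the corresponding total derivatives. Since $t_y\neq0$, we have $\tau'\ne0$.

Introduce the following invariants of $T_1,T_\xi,\Delta$:
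\begin{gather*}
v=\big(y,\ \tau,\ w_{1,y}/w_1,\ w_1'/w_1\big),\\
s=w_1^{-1}\big(\partial_y^n\sigma_0,\ \ \partial_y^n\sigma_2-x\,\partial_y^n1_{20}\sigma_0-t\,\partial_y^n\xi_{20}\sigma_0\big)_{n=0,1}.
\end{gather*}
Define a four-component vector $\mu$, linear in $m$, by requiring that $\mu\cdot s$ be congruent modulo the image of $\partial$ to
\begin{equation}\label{pair}
\sum_{j=0,2}\big((y'm_j-\tau'm_{j,y})\sigma_j+\tau'm_j\sigma_{j,y}\big).
\end{equation}
It is invariant under $\Delta$.

We claim that $x,t,w_1$ and the $\partial$-derivatives of $v,s,\mu$ form a new system of jet coordinates for \eqref{lin}. For each unknown $g$ we have
$$
\partial(\partial_y^ng)=y'\partial_y^{n+1}g\pm\tau'\partial_y^n(g_{yy}+U_jg).
$$
So the $\partial_y^ng$ are related to the $\partial^ng,\partial^ng_y$ by an invertible triangular linear substitution. Together with \eqref{hod} and \eqref{pair}, this expresses the old coordinates through the new ones, and proves the claim for $s$ and $\mu$.

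The remaining new coordinates are independent. Indeed, a generic function $v(x)$ and a value of $w_1$ give a non-characteristic curve with Cauchy data for $w_1$. For any value of $t$, formula \eqref{hod} then gives Cauchy data for $w_3$. The Cauchy--Kovalevskaya theorem produces a solution for which this curve is a level line of $t$, parametrized by $x$.

Let $\mc V$ be the field of differential functions in $u=(v,\mu)$ generated over $\mc B$ by the $\partial^nu$. By invariance, $\partial_tv$ and $\partial_ts$ do not involve $x,t,w_1$. Write $\partial_ts=Ns$, where $N$ is a differential operator depending on $v$. Expression \eqref{pair} is the $dx$-component of the closed form
$$
\sum_j\big(m_j\sigma_j\,dy+(m_j\sigma_{j,y}-m_{j,y}\sigma_j)\,d\tau\big).
$$
So $\tint\mu\cdot s$ is conserved, and $\partial_t\mu=-N^*\mu$. We have obtained an autonomous evolution equation $\partial_tu=P\in\mc V^8$.

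\subsection{Proof of Theorem \ref{counter}.}
For each of the symmetries $Z$ above, put $\tilde Z=Z-Z(x)\partial-Z(t)\partial_t$. It kills $x,t$ and commutes with $\partial,T_1,T_\xi,\Delta$. So it restricts to an evolutionary vector field in the variables $(v,s)$. The map $Z\mapsto\tilde Z$ preserves supercommutators, and $\tilde T_\xi=-\partial_t$ on $(v,s)$.

Variational polyvector fields in $(v,\mu)$ are local functionals of $v,\mu$ and of odd conjugate variables, and the Schouten bracket is the canonical odd Poisson bracket \cite{Ge}. Denote the conjugate variables by $\theta$ and $s$. The functionals linear in $(\theta,\mu)$ are the cotangent lifts of the evolutionary vector fields in $(v,s)$, and their brackets correspond to supercommutators.

Under this correspondence $\tilde Q_\varphi$ becomes a bivector $H_\varphi$, the field $\tilde I_\varphi$ becomes a local functional, and $\partial_t$ becomes $P$. By \eqref{rel}, $H=H_\xi$ and $K=H_1$ form a bi-Hamiltonian pair. Since $T_\xi=[Q_\xi,I_1]=[Q_1,I_\xi]$, the equation has the form \eqref{eq}.

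Write $\tilde Q_\varphi v=C_\varphi s$. Up to sign,
$$
H_\varphi=\begin{pmatrix}0&C_\varphi\\-C_\varphi^*&*\end{pmatrix}.
$$
Let $\varphi\neq0$. Consider the space of functions linear in the $\partial^ns$, modulo the span of the components of all $\partial^nC_\varphi s$. In this quotient $\tilde Q_\varphi y=\tilde Q_\varphi\tau=0$. Hence $Q_\varphi x=Q_\varphi t=0$, and $Q_\varphi$ agrees with $\tilde Q_\varphi$ on the $\partial_y^nw_i$. So all $\partial_y^n\varphi_{10}\sigma_0$ and $\partial_y^n\varphi_{32}\sigma_2$ are multiples of $\tilde Q_\varphi w_1$, and the quotient is finite-dimensional. This means that $C_\varphi$, and hence $H_\varphi$, is non-degenerate.

Finally, let $\tint h$ be an integral of motion over an extension of $\mc V$, so that $\partial_th=\partial g$. Adjoin $x,t,w_1$ and return to the old coordinates. Write $h\,dx+g\,dt=\alpha\,dy+\beta\,d\tau$. Then $\alpha$ is a $\Delta$-invariant conserved density of the system $\partial_\tau(w,m)=\mathsf A(w,m)$, where
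$$
\mathsf A=\operatorname{diag}\big(\partial_y^2+U_1,\ \partial_y^2+U_3,\ -\partial_y^2-U_0,\ -\partial_y^2-U_2\big).
$$
Its variational derivative $F$ with respect to $(w,m)$ satisfies $\partial_\tau F=-\mathsf AF$. Since the system is linear,
$$
\partial_\tau(D_F)+D_F\mathsf A+\mathsf AD_F=0 .
$$
Looking at leading coefficients, we see that the $(w,w)$ and $(m,m)$ blocks of $D_F$ vanish. The $(m_j,w_i)$ entry $S$ satisfies $L_jS=SL_i$, and $D_F$ is self-adjoint. By Lemma \ref{hom}, $D_F$ lies in a two-dimensional space over the constants. The components of $F$ have weights $\pm1$ with respect to $\Delta$, so $D_F$ determines $F$.

If $F=0$, the form $h\,dx+g\,dt$ becomes exact after adjoining antiderivatives. Then the variational derivatives of $h$ with respect to $v_1,v_2,v_3,\log w_1$ and $\mu$ vanish. Since $v_4=\partial\log w_1$, this means that $\delta h$ is a constant multiple of $\delta v_4$. Hence the $\delta h$ span a space of dimension at most $3$. \qed

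\end{document}
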